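\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{nrmks}[thm]{Remarks}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\WS}{\mathcal{S}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{The theorem of the complement fails for closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Wilkie's theorem of the complement derives o-minimality from uniform
  bounds on numbers of connected components, under a smoothness
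  hypothesis. We show that the bounds alone do not suffice. There is a
  closed analytic surface with boundary in $\RR^3$ such that all sets
  defined from it by existential formulas obey these bounds, but which
  is definable in no o-minimal structure. In particular, the Charbonnel
  closure of an o-minimal weak structure need not be closed under
  complements. For sets that are not closed, no number of quantifier
  alternations suffices: for every $k$ there is a semianalytic set for
  which the bounds hold for all $\Sigma_k$-formulas and from which the
  integers are definable.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\R$ denotes an o-minimal expansion of the real field in a
countable language that stays o-minimal when all restricted analytic
functions are added. The main case is the real field itself; others are
$\RR_{\exp}$ and the countably generated reducts of the pfaffian closure
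of $\Ran$. Our subject is the step that leads from bounds on numbers of
connected components, such as Khovanskii's \cite{Kh}, to o-minimality.

The general method for this step goes back to Charbonnel \cite{Ch} and
Wilkie \cite{Wi}. One starts from an \emph{o-minimal weak structure}, a
class of sets obeying such bounds (see Section \ref{def}). Its
\emph{Charbonnel closure}, obtained by taking unions, projections,
affine sections and topological closures, obeys them again. Wilkie's
theorem of the complement states that this closure is also closed under
complements, provided that the weak structure is determined by its
smooth functions. Karpinski and Macintyre \cite{KM} and Fornasiero and
Servi \cite{FS} weakened the smoothness hypothesis, and Lion \cite{Li}
weakened the finiteness hypothesis for differential algebras of smooth
functions. Lion and Rolin \cite{LR}, Speissegger \cite{Sp} and Lion and
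Speissegger \cite{LS} follow the same plan with Hausdorff limits of
Rolle leaves. In \cite{LS}, for instance, the bounds on components pass
easily to the limits (Proposition 3.2 there), and the differential
geometry of the leaves is then used to show that boundaries are small
(Proposition 3.5 there).

To our knowledge, it has remained open whether any such geometric input
is needed, or whether every o-minimal weak structure generates an
o-minimal structure. We show that it is needed. Given $A \subseteq
\RR^n$, call $(\R,A)$ \textbf{$k$-finite} if, in every family of sets
defined by a $\Sigma_k$-formula, the number of connected components is
bounded. Thus $(\R,A)$ is o-minimal if and only if it is $k$-finite for
all $k$, and the finiteness hypothesis in Wilkie's criterion
\cite[Theorem 1.9]{Wi} for expansions by $C^\infty$ functions amounts to
$1$-finiteness.

\begin{thmA}
  There is a closed set $A \subseteq \RR^3$, a real analytic surface
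  with boundary, such that
  \begin{enumerate}
  \item $(\R,A)$ is $1$-finite;
  \item $A$ is not definable in any o-minimal expansion of the real
    field.
  \end{enumerate}
  Moreover, there is an o-minimal weak structure that is contained in no
  o-minimal structure and whose Charbonnel closure is not closed under
  complements.
\end{thmA}

The formulas in (1) may mention both $A$ and its complement. One may
still hope for a criterion valid for all sets, at the price of verifying
the bounds for formulas with a fixed number of quantifier alternations.
There is no such criterion:

\begin{thmB}
  Let $k,n \ge 1$. To each set $W \subseteq \RR^n$ one can associate a
  set $A_W \subseteq \RR^{n+k}$, semianalytic if $W$ is, such that
  \begin{enumerate}
  \item $(\R,A_W)$ is $k$-finite;
  \item $W$ and its complement are defined in $(\R,A_W)$ by
    $\Sigma_{k+1}$-formulas;
  \item $(\R,A_\emptyset)$ is o-minimal and satisfies the same
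    $\Sigma_k$-sentences as $(\R,A_W)$.
  \end{enumerate}
\end{thmB}

With $W = \ZZ$, this shows that the hierarchy of $k$-finiteness is strict
at every level. It also shows that an expansion of the real field by one
semianalytic set can define all projective sets and yet agree with an
o-minimal structure on all sentences with $k$ blocks of quantifiers.
Both theorems are negative results about the method. They do not settle
van den Dries's conjecture, recalled in \cite{LS10}, that the real field
with all pfaffian functions is model complete.

The surface of Theorem A is the graph of a generic function over a plane
from which infinitely many small discs have been removed. We study
generic functions in Section \ref{generic}. They are obtained by a Baire
argument, as in Le Gal \cite{LG}, and the bound in Proposition
\ref{moving} is an inequality of Schanuel type like those for Zilber's
generic functions \cite{Zi}. The discs are placed along a fast sequence
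in the spirit of Friedman and Miller \cite{FM}. The main work, in Section
\ref{discs}, is to show that removing them creates only boundedly many
components. Theorem B is proved in Section \ref{theorem_B} by showing
that a generic hypersurface absorbs one block of quantifiers. The idea of
hiding a predicate behind successive quantifiers is Marker's \cite{Ma};
here it has to be carried out inside the real field.

\section{The definitions} \label{def}

Unless another structure is named, ``definable'' means definable in $\R$
with parameters, and ``$0$-definable'' means definable in $\R$ without
parameters. ``Component'' means connected component. We regard $X
\subseteq \RR^l \times \RR^m$ as the family of its fibers $X_a$, $a \in
\RR^l$, and call it \textbf{uniformly finite} if the number of components
of $X_a$ is bounded independently of $a$.

\begin{df}
  Let $A \subseteq \RR^n$. The \textbf{quantifier-free sets} of $(\R,A)$
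  are the boolean combinations of $0$-definable sets and preimages of
  $A$ under $0$-definable maps. A \textbf{$\Sigma_k$-set} is obtained
  from a quantifier-free set by $k$ alternating blocks of quantifiers,
  the outermost one being existential. The structure $(\R,A)$ is
  \textbf{$k$-finite} if every $\Sigma_k$-set $X \subseteq \RR^l \times
  \RR^m$ is uniformly finite.
\end{df}

Thus quantifiers that do not involve $A$ are not counted. Real
parameters are allowed in effect, since they can be included in $a$.

\begin{df}
  A \textbf{basic family with $r$ points} over $(\R,A)$ is a set
  \[
    Y = \set{(a,w,p_1,\dots,p_r) \in Z:\ p_1,\dots,p_s \in A
      \text{ and } p_{s+1},\dots,p_r \notin A},
  \]
  where $0 \le s \le r$, the set $Z \subseteq \RR^l \times \RR^m \times
  (\RR^n)^r$ is $0$-definable, and $p_1,\dots,p_r$ are pairwise distinct
  at every point of $Z$.
\end{df}

\begin{nrmks} \label{easy}
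  (1) Every $\Sigma_1$-set is a finite union of projections of basic
  families. To see this, pass to disjunctive normal form, introduce a new
  variable for each argument of $A$, and distinguish cases according to
  the equalities among these variables. So $(\R,A)$ is $1$-finite as
  soon as all basic families are uniformly finite.

  (2) If $X \subseteq X' \subseteq \cl X$, then $X'$ has no more
  components than $X$. An increasing union of sets with at most $N$
  components has at most $N$ components.
\end{nrmks}

Following \cite{Wi}, a \textbf{weak structure} is a collection $\WS$ of
subsets of the spaces $\RR^n$ that contains the semialgebraic sets and is
closed under finite intersections, cartesian products and linear
bijections. It is \textbf{o-minimal} if, for every $X \in \WS$, the
number of components of the intersection of $X$ with an affine subspace
is bounded, and $X$ is the projection of a closed set in $\WS$. The
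Charbonnel closure of an o-minimal weak structure is again an o-minimal
weak structure \cite{Ch,Wi}.

We use the following standard facts about o-minimal structures; see
\cite{vdD,DM}. They hold without parameters when the data are
$0$-definable, because the definable closure of $\emptyset$ is an
elementary substructure.
\begin{itemize}
\item[(O1)] Definable sets have decompositions into $C^1$-cells, and
  definable families are uniformly finite. If $C \subseteq \RR^l \times
  \RR^m$ is a $C^1$-cell and $u \in C_a$, then $C_a$ is a $C^1$-cell with
  $T_uC_a = \{\xi : (0,\xi) \in T_{(a,u)}C\}$. Every definable set is the
  projection of a closed definable set.
\item[(O2)] (Trivialization) The parameter space of a definable family
  has a finite definable partition such that the family is definably
  trivial over each piece.
\item[(O3)] (Sard) The critical values of a definable $C^1$-map from a
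  definable $C^1$-manifold to $\RR^m$ form a set with empty interior.
\end{itemize}

\begin{nrmk} \label{least}
  Let $N$ be a $0$-definable $C^1$-cell of least dimension containing a
  given point $v$. Then every $0$-definable set $X$ containing $v$
  contains a neighbourhood of $v$ in $N$. Otherwise $v$ would lie in the
  frontier of $N \setminus X$, a $0$-definable set of smaller dimension.
\end{nrmk}

A sequence of reals is \textbf{independent over $\R$} if no tuple of its
terms with distinct indices lies in a $0$-definable set with empty
interior. Since the language is countable, the terms of such a sequence
can be chosen one after another in prescribed open intervals.

\section{Towards the proof of Theorem A} \label{generic}

Let $n \ge 1$. Given $\phi:\RR^n \to \RR$, we write $\Gamma \subseteq
\RR^{n+1}$ for its graph and put $h(x,y) := y - \phi(x)$. A
\textbf{coordinate map} is a map $\RR^M \to \RR^{n+1}$ whose components
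are coordinate functions.

\subsection*{Generic functions}

\begin{df}
  A function $\phi:\RR^n \to \RR$ is \textbf{generic over $\R$} if it is
  analytic and definable in $\Ran$, and if the following holds. Whenever
  $N \subseteq \RR^M$ is a $0$-definable $C^1$-cell, $q_1,\dots,q_m$ are
  coordinate maps and $v \in N$ is such that $q_1(v),\dots,q_m(v)$ are
  distinct points of $\Gamma$, the differentials $d(h \circ q_i)$ are
  linearly independent on $T_vN$.
\end{df}

In this situation, $(\R,\phi)$ again satisfies our standing assumptions
on $\R$.

\begin{lemma} \label{existence}
  There is a function $\phi:\RR^n \to \RR$ that is generic over $\R$.
\end{lemma}

\begin{proof}
  Let $\tau:\RR^n \to (-1,1)^n$ be given in each coordinate by $t \mapsto
  t/\sqrt{1+t^2}$. Let $E$ be the Banach space of real power series $\Phi
  = \sum c_\alpha X^\alpha$ in $n$ variables with $\sum |c_\alpha|
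  2^{|\alpha|} < \infty$. For $\Phi \in E$, the function $\Phi \circ \tau$
  is analytic and definable in $\Ran$; let $h_\Phi$ be the corresponding
  function $h$.

  Fix $N$ and $q_1,\dots,q_m$. Let $N'$ be the open subset of $N$ on
  which the $\RR^n$-components of the $q_i$ are pairwise distinct, and
  put $H_\Phi := (h_\Phi \circ q_i)_i : N' \to \RR^m$. Distinct points of
  a graph have distinct $\RR^n$-components, so we need $H_\Phi$ to be a
  submersion at each of its zeros. For compact $K \subseteq N'$, the set
  of $\Phi$ for which this holds at all zeros in $K$ is open in $E$.

  This set is also dense. Let $P$ range over the polynomials of degree
  less than $m$. These take arbitrary values at $m$ distinct points, so
  $(v,P) \mapsto H_{\Phi+P}(v)$ is a submersion. Its zero set is a
  $C^1$-manifold definable in an o-minimal structure. By (O3), the
  projection of this manifold to the space of polynomials has arbitrarily
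  small regular values $P$, and for these $H_{\Phi+P}$ is a submersion at
  each of its zeros.

  There are only countably many choices of $N$ and $q_1,\dots,q_m$, and
  each $N'$ is a countable union of compact sets. So the lemma follows
  from Baire's theorem.
\end{proof}

\begin{lemma} \label{constants}
  Let $\phi$ be generic over $\R$, and let $\R'$ be the expansion of $\R$
  by a sequence of constants that is independent over $(\R,\phi)$. Then
  $\phi$ is generic over $\R'$.
\end{lemma}

\begin{proof}
  Let $N$ be a $C^1$-cell defined over a tuple $c \in \RR^j$ of distinct
  constants, let $q_1(v),\dots,q_m(v)$ be distinct points of $\Gamma$ with
  $v \in N$, and put $H := (h \circ q_i)_i$. Let $\tilde N$ be a
  $0$-definable $C^1$-cell of least dimension containing $(c,v)$. By
  Remark \ref{least}, the fiber $\tilde N_c$ is contained in $N$ near $v$.
  So it suffices to show that $dH$ maps $T_v\tilde N_c$ onto $\RR^m$.

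  Let $V$ be the set of points of $\tilde N$ at which the $q_i$ are
  distinct points of $\Gamma$. By genericity, $H$ is a submersion on
  $\tilde N$ at these points, so $V$ is a $C^1$-manifold with tangent
  spaces $\ker dH$. It is $0$-definable in $(\R,\phi)$. By (O3) and
  independence, $c$ is a regular value of the projection $\pi:V \to
  \RR^j$. Hence $(d\pi,dH)$ maps $T_{(c,v)}\tilde N$ onto $\RR^j \times
  \RR^m$, and $dH$ maps $\ker d\pi = T_v\tilde N_c$ onto $\RR^m$.
\end{proof}

\subsection*{Moving points off the graph}

For the rest of this section, $\phi:\RR^n \to \RR$ is generic over $\R$.
The next proposition says that a parameter can force only boundedly many
points to stay on $\Gamma$, or on one side of it. It is important that
the set $F(a)$ does not depend on $Z$.

\begin{prop} \label{moving}
  Let $l,r \in \NN$. For every $a \in \RR^l$ there is a set $F(a) =
  F_r(a) \subseteq \Gamma$ of at most $lr$ points with the following
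  property.

  Let $Z \subseteq \RR^l \times \RR^m \times (\RR^{n+1})^r$ be
  $0$-definable, with $m$ arbitrary, and let $u = (w,p_1,\dots,p_r) \in
  Z_a$, where the $p_i$ are distinct and none lies in $F(a)$. Let $\sigma
  \in \{-1,0,1\}^r$ satisfy $\sigma_i = \sgn h(p_i)$ whenever $p_i \notin
  \Gamma$. Then $u$ lies in the closure of
  \[
    \set{(w',p'_1,\dots,p'_r) \in Z_a:\ \sgn h(p'_i) = \sigma_i
      \text{ for all } i}.
  \]

  For each single $Z$, the same holds with $F(a)$ replaced by a subset
  $F_Z(a)$, where the family $F_Z$ is $0$-definable in $(\R,\phi)$.
\end{prop}

\begin{proof}
  Write $q_i$ for the coordinate map that picks out $p_i$. Call a nonzero
  function $\lambda:\RR^{n+1} \to \RR$ a \emph{relation at $a$} if there
  are $m \in \NN$, a $0$-definable $C^1$-cell $C \subseteq \RR^l \times
  \RR^m \times (\RR^{n+1})^r$ and a point $u = (w,p_1,\dots,p_r) \in C_a$
  with distinct $p_i$, such that $\lambda$ is supported in $\Gamma \cap
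  \{p_1,\dots,p_r\}$ and
  \[
    \sum_{i=1}^r \lambda(p_i)\, d(h \circ q_i) = 0
    \quad\text{on } T_uC_a .
  \]
  Let $F(a)$ be the union of the supports of all relations at $a$.

  We claim that any $l+1$ relations $\lambda^0,\dots,\lambda^l$ at $a$ are
  linearly dependent. Let $\lambda^j$ come from $u^j \in C^j_a$, put $v :=
  (a,u^0,\dots,u^l)$, and let $N$ be a $0$-definable $C^1$-cell of least
  dimension containing $v$. Let $P$ be the union of the supports of the
  $\lambda^j$, and for $p \in P$ choose a coordinate map $q_p$ with
  $q_p(v) = p$. By Remark \ref{least}, two coordinate maps that agree at
  $v$ agree on $N$ near $v$, and the projection of $N$ to the coordinates
  $(a,u^j)$ takes its values in $C^j$ near $v$. So if $\xi \in T_vN$ has
  $a$-component $0$, then by (O1) its $u^j$-component is tangent to
  $C^j_a$, and therefore
  \[
    \sum_{p \in P} \lambda^j(p)\, d(h \circ q_p)(\xi) = 0
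    \quad\text{for } j = 0,\dots,l .
  \]
  These $\xi$ form a subspace of codimension at most $l$ in $T_vN$. By
  genericity, the map $\xi \mapsto (d(h \circ q_p)(\xi))_{p \in P}$ sends
  $T_vN$ onto $\RR^P$. So the image of our subspace has codimension at
  most $l$, and it is annihilated by all $\lambda^j$. This proves the
  claim.

  Hence the space spanned by the relations at $a$ has a basis consisting
  of at most $l$ relations, and $|F(a)| \le lr$.

  Given $Z$, partition it into finitely many $0$-definable $C^1$-cells,
  and let $F_Z(a) \subseteq F(a)$ be the union of the supports of the
  relations at $a$ that come from these cells. The family $F_Z$ is
  $0$-definable in $(\R,\phi)$. Let $u \in Z_a$ have distinct points
  $p_i$, none of them in $F_Z(a)$. Let $C$ be the cell containing $(a,u)$,
  and put $I := \{i : p_i \in \Gamma\}$. Then $(h \circ q_i)_{i \in I}: C_a
  \to \RR^I$ vanishes at $u$ and is a submersion there, so it attains
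  every sign pattern arbitrarily close to $u$. The signs of the remaining
  $h \circ q_i$ are constant near $u$.
\end{proof}

\begin{lemma} \label{criterion}
  Let $A \subseteq \RR^{n+1}$. Assume that every basic family $Y$ with $r$
  points over $(\R,A)$ contains a uniformly finite family $Y^0$ such that,
  for all $a$, every point of $Y_a$ with $p_1,\dots,p_r \notin F_r(a)$
  lies in $\cl Y^0_a$. Then $(\R,A)$ is $1$-finite.
\end{lemma}

\begin{proof}
  By Remark \ref{easy}(1), it suffices to show that every basic family
  $Y$ is uniformly finite. We use induction on $r$, for all $l$ at once;
  the case $r=0$ is (O1). The fiber $Y_a$ is the union of $Y_a \cap \cl
  Y^0_a$ and of the at most $lr^2$ sets $Y_a \cap \{p_i = p\}$ with $i \le
  r$ and $p \in F_r(a)$. The first set has boundedly many components by
  Remark \ref{easy}(2). Each of the others is either empty or homeomorphic
  to the fiber over $(a,p)$ of a basic family with $r-1$ points, namely
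  the one obtained by treating $p_i$ as a parameter and dropping the
  condition on it.
\end{proof}

\section{Perforated planes and proof of Theorem A} \label{discs}

Put $G := \RR^2 \times (0,\infty)$. For $g = (c,\rho) \in G$, let $D(g)$
be the open euclidean disc with center $c$ and radius $\rho$. For $C \ge
1$ we put
\[
  R(g,C) := \set{(c',\rho') \in G:\ |c'-c| + \rho' \le \rho
    \text{ and } \rho' \ge \rho/C}.
\]
This is a convex set containing $g$. It parametrizes the discs contained
in $D(g)$ that are at most $C$ times smaller.

A \textbf{test family} is a $0$-definable set $Z \subseteq \RR^l \times
\RR^m \times (\RR^2)^r$ all of whose fibers $Z_a$ are compact. Given $Z$
and $a$, we put
\[
  O(g) := \set{(w,x_1,\dots,x_r) \in Z_a:\ x_i \in D(g)
    \text{ for some } i},
\]
an open subset of $Z_a$.

The plan is as follows. A path in $Z_a$ of bounded complexity avoids
$O(g')$ for some disc $D(g')$ that fills a definite fraction of a given
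disc $D(g)$. If the discs are suitably placed, then for all but boundedly
many of them, enlarging $D(g')$ back to $D(g)$ does not affect the
components.

\subsection*{Choosing the discs}

\begin{lemma} \label{paths}
  For every test family $Z$ and every $N \in \NN$, there is a constant
  $C(Z,N) \ge 1$ with the following property. Let $a \in \RR^l$, let $Y$
  be obtained from $Z_a$ by removing at most $N$ sets of the form
  $O(g'')$, and let $z,z'$ lie in the same component of $Y$. Then for
  every $g \in G$ there is a $g' \in R(g,C(Z,N))$ such that $z$ and $z'$
  lie in the same component of $Y \setminus O(g')$.
\end{lemma}

\begin{proof}
  The sets $Y$ form a definable family. By (O2) and triangulation of the
  finitely many model fibers, $z$ and $z'$ are joined in $Y$ by a path
  belonging to a definable family that depends only on $Z$ and $N$. The
  union of the images of this path under $x_1,\dots,x_r$ therefore
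  belongs to a fixed definable family of subsets of $\RR^2$ of dimension
  at most $1$. So it is the union of at most $\nu$ points, vertical
  segments and graphs of monotone continuous functions, where $\nu$
  depends only on $Z$ and $N$.

  Inscribe in $D(g)$ a square with sides parallel to the axes, and
  subdivide it into $M^2$ equal open squares, with $M := 2\nu+1$. Each of
  the $\nu$ pieces meets at most $2M$ of these squares, so some square
  meets none of them. Let $D(g')$ be the disc inscribed in that square.
\end{proof}

There are only countably many test families. So we can fix a sequence
$(C_n)_{n \in \NN}$ of reals $C_n \ge 1$ such that, for every test family
$Z$,
\begin{equation} \label{Cn}
  C_n \ge C(Z,2n) \quad\text{for all sufficiently large } n .
\end{equation}

\begin{lemma} \label{fast}
  There are $g_0,g_1,\ldots \in G$ such that, with $D_n := D(g_n)$ and
  $R_n := R(g_n,C_n)$, the following hold.
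  \begin{enumerate}
  \item The closed discs $\cl D_n$ are pairwise disjoint, and every
    bounded set meets only finitely many of them.
  \item The sequence of all coordinates of the $g_n$ is independent over
    $\R$.
  \item For every $0$-definable set $X \subseteq G^m$ with empty interior,
    there is an $n_0$ such that $X$ is disjoint from $R_{k_1} \times
    \cdots \times R_{k_m}$ for all distinct $k_1,\dots,k_m \ge n_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $X_0,X_1,\dots$ list the $0$-definable sets with empty interior in
  all the spaces $\RR^m$, $m \ge 1$. If $X_i \subseteq \RR^m$, cell
  decomposition gives a $0$-definable set $X_i' \subseteq \RR^{m-1}$ with
  empty interior such that $X_i \cap (K \times \RR)$ is bounded for every
  compact $K \subseteq \RR^{m-1} \setminus X_i'$. (For $m=1$, the set
  $X_i'$ is empty.)

  We choose intervals $T_j = [t_j,t'_j]$ by induction on $j$. Take $t_j >
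  1$ to the right of $T_0,\dots,T_{j-1}$, and so large that $X_i \cap (K
  \times [t_j,\infty)) = \emptyset$ whenever $i \le j$ and $K$ is a product
  of intervals among $T_0,\dots,T_{j-1}$ that lies in the ambient space
  of $X_i'$ and is disjoint from $X_i'$. Put $t'_j := 2C_nt_j$ if $j =
  3n+2$, and $t'_j := t_j+4$ otherwise. By induction on $m$, each $X_i
  \subseteq \RR^m$ is disjoint from $T_{j_1} \times \cdots \times T_{j_m}$
  for all sufficiently large $j_1 < \cdots < j_m$. Permuting coordinates,
  we get the same for all sufficiently large distinct $j_1,\dots,j_m$.

  Now choose $g_n = (c_{n,1},c_{n,2},\rho_n)$ satisfying (2) and
  \begin{gather*}
    t_{3n}+1 < c_{n,1} < t_{3n}+3, \qquad
    t_{3n+1}+1 < c_{n,2} < t_{3n+1}+3, \\
    t_{3n+2} < 1/\rho_n < 2t_{3n+2}.
  \end{gather*}
  Then $\cl D_n \subseteq T_{3n} \times T_{3n+1}$, which gives (1). The
  homeomorphism $(c,\rho) \mapsto (c,1/\rho)$ of $G$ maps $R_n$ into
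  $T_{3n} \times T_{3n+1} \times T_{3n+2}$, which gives (3).
\end{proof}

We fix such discs and call the closed set
\[
  S := \RR^2 \setminus \bigcup_{n \in \NN} D_n
\]
a \textbf{perforated plane over $\R$}.

\subsection*{Exceptional discs}

Fix a test family $Z$. For $s = 0,\dots,r$, consider the $0$-definable
family of the sets
\begin{equation} \label{family}
  \big(Z_a \cap O(g^1) \cap \cdots \cap O(g^s)\big) \setminus O(g),
\end{equation}
with parameters $(a,g^1,\dots,g^s,g) \in \RR^l \times G^{s+1}$. By (O2),
fix a finite $0$-definable partition of this parameter space over whose
pieces the family is trivial. Let $K^s(a,g^1,\dots,g^s) \subseteq G$ be
the union of the boundaries in $G$ of the fibers of these pieces over
$(a,g^1,\dots,g^s)$. The sets $K^s(a,g^1,\dots,g^s)$ have empty interior
and form a $0$-definable family. A connected subset of $G$ that avoids
$K^s(a,g^1,\dots,g^s)$ lies in the fiber of a single piece, so the family
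\eqref{family} is trivial as $g$ ranges over it.

\begin{df}
  An index $n$ is \textbf{exceptional for $a$} if $R_n$ meets
  $K^s(a,g_{k_1},\dots,g_{k_s})$ for some $s \le r$ and some distinct
  indices $k_1,\dots,k_s$ different from $n$.
\end{df}

\begin{lemma} \label{few}
  The number of indices that are exceptional for $a$ is bounded
  independently of $a$.
\end{lemma}

\begin{proof}
  Let $s \le r$ and $J \subseteq \{1,\dots,s\}$, and put $l' := l+3|J|$ and
  $q := s+1-|J|$. Split the variables $(a,g^1,\dots,g^s,g)$ into
  \[
    b := \big(a,(g^i)_{i \in J}\big) \in \RR^{l'}
    \quad\text{and}\quad
    \xi := \big((g^i)_{i \notin J},g\big) \in G^q .
  \]
  Let $L(b)$ be the set of all $\xi$ such that $g \in
  K^s(a,g^1,\dots,g^s)$. Then $\dim L(b) \le 3q-1$ for every $b$. Hence
  the $0$-definable set
  \[
    X_{s,J} := \bigcup_b L(b)^{l'+1} \subseteq G^{q(l'+1)}
  \]
  has dimension at most $l' + (l'+1)(3q-1) = 3q(l'+1)-1$, so its interior
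  is empty. Let $n_0$ be given by Lemma \ref{fast}(3) for all the finitely
  many sets $X_{s,J}$, and put $M := n_0+l+3r+2$.

  Now fix $a$. For each exceptional $n$, choose a tuple
  $(k_1,\dots,k_s,n)$ witnessing this. The sunflower lemma of Erd\H{o}s
  and Rado \cite{ER} states that every sufficiently large family of sets
  of a given size contains any prescribed number of sets all of whose
  pairwise intersections are equal. We combine it with the pigeonhole
  principle, applied to $s$ and to the positions of the common entries. If
  the number of exceptional indices exceeds a bound depending only on $M$
  and $r$, we obtain $M$ of the chosen tuples, all with the same $s$, and
  a set $J$ of positions such that
  \begin{itemize}
  \item the tuples agree at each position in $J$;
  \item their entries at the positions outside $J$ are all distinct.
  \end{itemize}
  The last position is not in $J$, because the last entries are distinct.

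  At most $n_0$ of these tuples have an entry smaller than $n_0$ at a
  position outside $J$. Discard them, and keep $l'+1$ of the others. These
  all give the same $b$, and each gives a point of $L(b)$ in the product
  of the sets $R_k$, where $k$ ranges over its entries outside $J$; recall
  that $g_k \in R_k$. Together they give a point of $X_{s,J}$ in a product
  of sets $R_k$ with distinct indices $k \ge n_0$. This contradicts the
  choice of $n_0$.
\end{proof}

Given $a$, we write $O_k := O(g_k)$, and for finite $I \subseteq \NN$ we
put
\[
  Y_I := Z_a \setminus \bigcup_{k \in I} O_k
  \quad\text{and}\quad
  O_I := Z_a \cap \bigcap_{k \in I} O_k .
\]
Since the discs $D_k$ are disjoint, $O_I$ is empty if $|I| > r$. This is
why triviality with respect to at most $r$ other discs suffices in the
next lemma, however large $I$ is.

\begin{lemma} \label{shrink}
  Assume that $n$ is not exceptional for $a$. Let $I \subseteq \NN
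  \setminus \{n\}$ be finite and $g \in R_n$. Then the inclusion of $Y_I
  \setminus O_n$ in $Y_I \setminus O(g)$ induces a bijection on
  components.
\end{lemma}

\begin{proof}
  We use sheaf cohomology $H^*_c$ with compact supports and rational
  coefficients on locally compact spaces \cite[Chapter II]{Br}. It is
  invariant under proper homotopies, and for $X'$ closed in $X$ there is a
  long exact sequence
  \[
    \cdots \to H^i_c(X \setminus X') \to H^i_c(X) \to H^i_c(X') \to
    H^{i+1}_c(X \setminus X') \to \cdots .
  \]
  Put $\Delta := O_n \setminus O(g)$. We first show that
  \begin{equation} \label{vanishing}
    H^*_c(\Delta \cap O_J) = 0 \quad\text{for all } J \subseteq I .
  \end{equation}
  We may assume that $|J| \le r$. For $t \in [0,1]$, put $g(t) :=
  (1-t)g+tg_n \in R_n$ and $E_t := O_J \setminus O(g(t))$. The discs
  $D(g(t))$ increase with $t$, so the sets $E_t$ decrease, and $E :=
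  \{(z,t) : z \in E_t\}$ is a closed subset of $E_0 \times [0,1]$. As $n$
  is not exceptional, the family $(E_t)$ is trivial. So there is a
  homeomorphism $E_0 \times [0,1] \to E$ of the form $(z,t) \mapsto
  (\theta_t(z),t)$, with $\theta_0$ the identity.

  Since $E$ is closed in $E_0 \times [0,1]$, the maps $\theta_t$ form a
  proper homotopy of maps $E_0 \to E_0$. It joins the identity to the
  composition of a homeomorphism $E_0 \to E_1$ with the inclusion of $E_1$
  in $E_0$. So this inclusion induces an isomorphism on $H^*_c$. As $E_0
  \setminus E_1 = \Delta \cap O_J$, this proves \eqref{vanishing}.

  For disjoint $J,J' \subseteq I$, put $X_{J,J'} := \Delta \cap O_J \cap
  Y_{J'}$. If $k \in I \setminus (J \cup J')$, then $X_{J,J' \cup \{k\}}$
  is closed in $X_{J,J'}$, with complement $X_{J \cup \{k\},J'}$. By
  induction on $|J'|$, starting from \eqref{vanishing}, we get
  $H^*_c(X_{J,J'}) = 0$ for all such $J,J'$. In particular $H^*_c(\Delta
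  \cap Y_I) = 0$.

  But $\Delta \cap Y_I$ is the complement of the compact definable set
  $Y_I \setminus O_n$ in the compact definable set $Y_I \setminus O(g)$. So
  the inclusion induces an isomorphism on $H^0$.
\end{proof}

\begin{prop} \label{positive}
  For every definable $Z \subseteq \RR^l \times \RR^m \times (\RR^2)^r$,
  the family
  \[
    \set{(a,w,x_1,\dots,x_r) \in Z:\ x_1,\dots,x_r \in S}
  \]
  is uniformly finite.
\end{prop}

\begin{proof}
  Including the parameters of $Z$ in $a$, we may assume that $Z$ is
  $0$-definable. By (O1), after increasing $m$, we may assume that $Z$ is
  closed. Next we intersect the fibers with closed balls, whose radius
  becomes one more coordinate of $a$. By Remark \ref{easy}(2), we may thus
  assume that $Z$ is a test family.

  By Lemma \ref{few} and \eqref{Cn}, there is an $n_1$ such that every $a$
  has at most $n_1$ exceptional indices and $C_n \ge C(Z,2n)$ for all $n
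  \ge n_1$. Fix $a$, and let $I(n)$ consist of all $k<n$ and all indices
  exceptional for $a$. Then $|I(n)| \le 2n$ for $n \ge n_1$.

  We claim that $Y_{I(n+1)}$ has no more components than $Y_{I(n)}$, for
  all $n \ge n_1$. If $n$ is exceptional, the two sets are equal.
  Otherwise $n \notin I(n)$ and $Y_{I(n+1)} = Y_{I(n)} \setminus O_n$. Let
  $z,z' \in Y_{I(n+1)}$ lie in the same component of $Y_{I(n)}$. By Lemma
  \ref{paths}, they lie in the same component of $Y_{I(n)} \setminus O(g)$
  for some $g \in R_n$. By Lemma \ref{shrink}, they then lie in the same
  component of $Y_{I(n+1)}$. This proves the claim.

  Since $Z_a$ is compact, Lemma \ref{fast}(1) shows that the fiber over
  $a$ of the family in the proposition equals $Y_{I(n)}$ for large $n$. So
  it has no more components than $Y_{I(n_1)}$. The latter is obtained from
  $Z_a$ by removing at most $2n_1$ sets of the form $O(g)$. Hence it
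  belongs to a definable family that does not depend on $a$, and we
  conclude by (O1).
\end{proof}

Proposition \ref{positive} deals with formulas in which $S$ occurs only
positively. To allow negations, we lift $S$ to a generic surface.

\begin{proof}[Proof of Theorem A]
  By Lemma \ref{existence}, let $\phi:\RR^2 \to \RR$ be generic over $\R$.
  Let $S$ be a perforated plane over $(\R,\phi)$, and put
  \[
    A := \set{(x,\phi(x)):\ x \in S}.
  \]
  This is a closed analytic surface with boundary in $\RR^3$. Its
  projection is $S$, and $\RR^2 \setminus S$ has infinitely many
  components. This proves (2).

  For (1), let $\R'$ be the expansion of $\R$ by constants for the
  coordinates of all $g_n$. By Lemmas \ref{fast}(2) and \ref{constants},
  $\phi$ is generic over $\R'$. We verify the hypothesis of Lemma
  \ref{criterion} for $(\R',A)$, with the sets $F_r(a)$ formed over $\R'$.
  Let
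  \[
    Y = \set{(a,w,p) \in Z:\ p_1,\dots,p_s \in A \text{ and }
      p_{s+1},\dots,p_r \notin A}
  \]
  be a basic family, and write $p_i = (x_i,y_i)$. Let $Y^0 \subseteq Y$ be
  the subset on which $p_{s+1},\dots,p_r \notin \Gamma$. It is given by the
  conditions $x_1,\dots,x_s \in S$ together with conditions definable in
  $(\R,\phi)$. So $Y^0$ is uniformly finite, by Proposition \ref{positive}
  for $(\R,\phi)$.

  Let $u \in Y_a$ have none of its points $p_i$ in $F_r(a)$. For each $i
  \le s$ such that the point $x_i$ of $u$ lies on a circle $\bd D_k$, add
  the condition $x_i \in \bd D_k$ to the definition of $Z$. The resulting
  set $Z'$ is $0$-definable in $\R'$, and $u \in Z'_a$. By Proposition
  \ref{moving}, $u$ is a limit of points $u' \in Z'_a$ with $p'_i \in
  \Gamma$ for $i \le s$ and $p'_i \notin \Gamma$ for $i > s$. If $u'$ is
  close to $u$ and $i \le s$, then $x'_i \in S$: either $x_i$ is an
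  interior point of $S$, or $x'_i$ lies on the same circle as $x_i$. So $u
  \in \cl Y^0_a$. Therefore $(\R',A)$ is $1$-finite, and so is $(\R,A)$.

  Finally, let $\WS$ consist of the coordinate projections of the sets
  \[
    \set{(w,x_1,\dots,x_r) \in Z:\ x_1,\dots,x_r \in S},
  \]
  with $Z$ definable and $r \ge 0$. This is a weak structure containing
  $S$. Proposition \ref{positive} bounds the number of components of the
  affine sections of each member. Each member is the projection of a
  closed member, by (O1) and because $S$ is closed. So $\WS$ is an
  o-minimal weak structure. Since $\RR^2 \setminus S$ has infinitely many
  components, it belongs neither to an o-minimal structure nor to the
  Charbonnel closure of $\WS$.
\end{proof}

\section{Proof of Theorem B} \label{theorem_B}

Let $\phi:\RR^n \to \RR$ be generic over $\R$. For an arbitrary set $B
\subseteq \RR^n$, we put
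\[
  B^\phi := \set{(x,y) \in \RR^{n+1}:\ y < \phi(x)} \cup
  \set{(x,\phi(x)):\ x \in B}.
\]
Then $B$ is recovered from $B^\phi$ as follows:
\begin{equation} \label{recover}
  \begin{aligned}
    x \in B &\iff \exists y\, \big[(x,y) \in B^\phi \wedge
      \forall y' > y\ (x,y') \notin B^\phi\big], \\
    x \notin B &\iff \exists y\, \big[(x,y) \notin B^\phi \wedge
      \forall y' < y\ (x,y') \in B^\phi\big].
  \end{aligned}
\end{equation}

\begin{prop} \label{layer}
  \begin{enumerate}
  \item $(\R,B^\phi)$ is $1$-finite.
  \item The truth value of a $\Sigma_1$-sentence in $(\R,B^\phi)$ does not
    depend on $B$.
  \item For $j \ge 1$, every $\Sigma_j$-formula of $(\R,B^\phi)$ is
    equivalent to a $\Sigma_{j-1}$-formula of $((\R,\phi),B)$, which can
    be chosen independently of $B$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $Y$ be a basic family with $r$ points over $(\R,B^\phi)$, given by
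  $Z$ and $s$. Write $\chi_i(p)$ for the condition $p \in B^\phi$ if $i \le
  s$, and for $p \notin B^\phi$ if $i > s$. Put
  \[
    Y^0 := \set{(a,w,p) \in Z:\ h(p_i) < 0 \text{ for } i \le s,\
      h(p_i) > 0 \text{ for } i > s}.
  \]
  This subset of $Y$ is $0$-definable in $(\R,\phi)$ and does not depend on
  $B$. By Proposition \ref{moving},
  \begin{equation} \label{approx}
    \text{every point of $Y_a$ with $p_1,\dots,p_r \notin F_Z(a)$ lies in
      $\cl Y^0_a$.}
  \end{equation}
  So (1) follows from Lemma \ref{criterion}. If $l = 0$, then $F_Z(a)$ is
  empty, so $Y$ is nonempty if and only if $Y^0$ is. Together with Remark
  \ref{easy}(1), this proves (2).

  For (3), it suffices to treat the case $j=1$. Indeed, quantifier-free
  formulas are closed under negation, so this case removes the innermost
  block of any formula, whether it is existential or universal. By Remark
  \ref{easy}(1), we need to show that the condition $Y_a \ne \emptyset$ is
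  quantifier-free in $((\R,\phi),B)$. We use induction on $r$, for all $l$
  at once; the case $r=0$ is trivial.

  Listing $F_Z(a)$ lexicographically, we obtain maps $f_1,\dots,f_{lr}:
  \RR^l \to \RR^{n+1}$, $0$-definable in $(\R,\phi)$, such that $F_Z(a)
  \subseteq \{f_1(a),\dots,f_{lr}(a)\}$ for all $a$. For $i = 1,\dots,r$,
  let $Y^i$ be the basic family with $r-1$ points obtained from $Y$ by
  treating $p_i$ as a parameter and dropping the condition $\chi_i(p_i)$.
  Then $Y_a \ne \emptyset$ is equivalent to
  \[
    Y^0_a \ne \emptyset \ \vee\ \bigvee_{i=1}^r \bigvee_{\nu=1}^{lr}
    \Big[\chi_i(f_\nu(a)) \wedge Y^i_{(a,f_\nu(a))} \ne \emptyset\Big].
  \]
  Indeed, each disjunct implies $Y_a \ne \emptyset$, and the converse
  follows from \eqref{approx}. The first disjunct is $0$-definable in
  $(\R,\phi)$. The conditions $\chi_i$ are quantifier-free in
  $((\R,\phi),B)$ by the definition of $B^\phi$, and the conditions
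  $Y^i_{(a,p)} \ne \emptyset$ are so by the inductive hypothesis.
  Substituting the maps $f_\nu$ keeps them quantifier-free. None of these
  formulas depends on $B$.
\end{proof}

\begin{proof}[Proof of Theorem B]
  Put $\R_0 := \R$. For $j = 1,\dots,k$, choose $\phi_j:\RR^{n+k-j} \to
  \RR$ generic over $\R_{j-1}$, and put $\R_j := (\R_{j-1},\phi_j)$. Given
  $W \subseteq \RR^n$, define sets $B_j \subseteq \RR^{n+k-j}$ by descending
  induction:
  \[
    B_k := W, \qquad B_{j-1} := (B_j)^{\phi_j}.
  \]
  Put $A_W := B_0$. Since the $\phi_j$ are analytic, $A_W$ is semianalytic
  if $W$ is.

  We apply Proposition \ref{layer}(3) to $\phi_1,\dots,\phi_{k-1}$ in turn.
  This translates every $\Sigma_k$-formula of $(\R,A_W)$ into an equivalent
  $\Sigma_1$-formula of $(\R_{k-1},W^{\phi_k})$, and the translation does
  not depend on $W$. So part (1) follows from Proposition \ref{layer}(1).

  By Proposition \ref{layer}(2), the truth value of a $\Sigma_k$-sentence
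  in $(\R,A_W)$ does not depend on $W$. As $A_\emptyset$ is definable in
  the o-minimal structure $\R_k$, this proves part (3).

  Finally, \eqref{recover} shows by induction on $j$ that $B_j$ and its
  complement are both $\Sigma_{j+1}$-sets of $(\R,A_W)$. The case $j=k$ is
  part (2).
\end{proof}

\end{document}
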